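\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amssymb,amsmath}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\title{The dual flow of slow-roll inflation at all multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
A single-field universe that flows between two de Sitter spaces is dual to a renormalization group flow in which conformal symmetry is broken either explicitly or spontaneously. We extend the low momentum matching procedure for such flows to every order in the fluctuations, with dynamical gravity, Bunch-Davies initial conditions and error estimates. In the spontaneous phase this gives all tree-level scalar correlators at low momentum in closed form, in the bulk and in the dual theory. Up to normalization they depend only on the scaling dimensions at the two fixed points. The dilaton pole is a phase of the wavefunction and does not give the $k^2$ power spectrum proposed earlier. Mode mixing produces a bispectrum that is neither slow-roll suppressed nor of the local shape.

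We also solve the crossover between the phases. The solution applies equally to an inflaton that barely clears a barrier, and gives every tree-level $n$-point function through the dip of the power spectrum and into its $k^4$ rise. The bispectrum contains a term, of leading order at the dip and dominant beyond it, which is missing from the second order gradient expansion of the curvature perturbation.
}

\begin{document}
\maketitle

\section{Introduction and summary of the results}

In the dS/CFT proposal \cite{Witten,Strominger1,Maldacena} the late-time wavefunction of the universe is the partition function of a three dimensional Euclidean field theory,
\begin{equation}
\Psi[h,J]=Z[h,J].
\end{equation}
Here $h$ is the boundary metric and $J$, the leading late-time coefficient of the inflaton, is the source of an operator $\cO$. An inflaton that rolls from a maximum of its potential to a minimum describes a renormalization group flow, traversed from the IR to the UV \cite{Strominger2}.

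Kol \cite{Kol} computed $\langle\cO\cO\rangle$ for such flows at low momentum, by matching a quasi-de Sitter solution of the linear fluctuation equation to a superhorizon one. He found two phases. If the background has a source $J_0\neq0$, conformal symmetry is broken explicitly and the spectrum is nearly scale invariant. If the potential is tuned so that $J_0=0$, the breaking is spontaneous. A mixing between the two superhorizon modes then produces a dilaton pole, as it does in AdS \cite{BajcLugo,Hoyos}. From this pole Kol inferred a power spectrum proportional to $k^2$. He left open what the mixing does to the bispectrum and to higher correlators.

Parts of this problem have been studied in other settings. In AdS, the residue of the pole was computed without backreaction in \cite{BajcLugo}, and the two-derivative effective action of a general flow in \cite{KLN}. In cosmology, the same mixing causes the dip and the subsequent $k^4$ rise of the spectrum in non-attractor models \cite{Leach,Byrnes}.

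The closest nonlinear work uses the gradient expansion \cite{SalopekBond}. Takamizu, Mukohyama, Sasaki and Tanaka \cite{Takamizu} showed that its second order is driven by the spatial Ricci scalar, and obtained a bispectrum. \"Ozsoy and Tasinato \cite{OT} applied their formula to the bispectrum and trispectrum around the dip. Artigas, Pi and Tanaka \cite{APT} evolved curved separate universes, with the curvature taken from linear theory. They found a logarithmic relation and $f_{NL}=5/2$ for the enhanced modes of an ultra-slow-roll model, and deferred the full scale dependence of $f_{NL}$. A related scheme, with gradients included at linear order, is developed in \cite{Ahmadi}. For particular models with sudden transitions the complete bispectrum is known \cite{NN}. We take from \cite{Takamizu,APT} the idea of following the Ricci scalar on slices of uniform inflaton.

In this paper we carry the matching to all orders in the amplitude, from the Bunch-Davies state to future infinity, for an arbitrary smooth potential between the fixed points. Let $3+b$ and $3-\Delta$ be the dimensions of $\cO$ in the IR and the UV, and let all momenta be of order $s\to0$. We show that
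\begin{equation}\label{master}
J=e^{\Delta\zeta}\left(J_0+\kappa R\right)+O(J_0s^2)+O(s^3).
\end{equation}
Here $\zeta$ is the curvature perturbation during the slow-roll stage and $R$ is the fully nonlinear Ricci scalar of the corresponding three-metric. In the spontaneous phase the constant $\kappa$ is given by \eqref{kappa} and never vanishes. The consequences are as follows.

\emph{Explicit breaking.} The mixing changes no correlator at leading order. In particular it cannot suppress non-Gaussianity.

\emph{Spontaneous breaking.} All scalar correlators are given by the sums over trees \eqref{Jn} and \eqref{On}. The power spectrum is proportional to $k^{1-2b}$, which corrects the result of \cite{Kol}. The bispectrum \eqref{BJ} is the signature of the mixing that was asked for there. The nearly scale invariant spectrum survives in the collapsed trispectrum.

\emph{Crossover.} If $J_0$ is of order $s^2$, the final curvature perturbation tends to
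\begin{equation}\label{cross}
\zeta_f=\zeta+\frac1\Delta\ln\left(1-\frac{\Delta\,R}{4k_d^2}\right),\qquad k_d^2=-\frac{\Delta J_0}{4\kappa}.
\end{equation}
This also holds for $\Delta<0$, when the second critical point is the top of a barrier, as in many models of primordial black hole formation. It determines every tree-level $n$-point function to all orders in $k^2/k_d^2$, where $k_d$ is the position of the dip. The bispectrum of \cite{Takamizu,OT} corresponds to the first term in the expansion of the logarithm. Near the dip the second term is just as large, and beyond the dip it dominates.

To our knowledge the all-multiplicity formulas for the bulk correlators, and the error estimates behind them, are new. All results are at tree level and for generic momenta, in a sense defined in section \ref{sec:fluct}.

Section \ref{sec:bg} describes the backgrounds. In section \ref{sec:fluct} we follow the fluctuations through the slow-roll stage. In section \ref{sec:dual} we continue them to late times and compute the correlators. Section \ref{sec:gw} treats gravitational waves, and section \ref{sec:end} lists the limitations and some open questions.

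\section{Single field inflation}\label{sec:bg}

We set $8\pi G_N=1$ and take a minimally coupled canonical scalar with a smooth potential $V$. The background $ds^2=-dt^2+a^2d\vec x^{\,2}$, $\phi=\bar\phi(t)$, obeys
\begin{equation}
3H^2=\tfrac12\dot{\bar\phi}^2+V,\qquad \dot H=-\tfrac12\dot{\bar\phi}^2,\qquad \ddot{\bar\phi}+3H\dot{\bar\phi}+V'=0,
\end{equation}
with $H=\dot a/a$. It starts at a maximum $\phi_I$, where
\begin{equation}\label{early}
V=3H_I^2,\qquad V''=-b(3+b)H_I^2,\qquad \bar\phi-\phi_I=c\,a^b\left[1+O(a^b)\right]\quad(a\to0).
\end{equation}
We assume $0<b<1$. The spectral tilt is $n_s-1=-2b$, so slow roll means $b\ll1$, but we do not expand in $b$.

The background ends at a critical point $\phi=0$, where
\begin{equation}
V=3H_0^2>0,\qquad V''=\Delta(3-\Delta)H_0^2,\qquad \Delta<\tfrac32 .
\end{equation}
Until section \ref{sec:cross} this point is a minimum, so $\Delta>0$, as in \cite{Kol}. In between, the inflaton need not roll slowly and may turn around.

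The source is $J_0=\lim_{t\to\infty}a^\Delta\bar\phi$. If it vanishes, the background approaches the critical point along the fast mode,
\begin{equation}\label{fast}
\bar\phi\simeq v_0\,a^{\Delta-3},\qquad v_0\neq0 .
\end{equation}
For such a flow we define
\begin{equation}\label{fdef}
\Pi_0=-(3-2\Delta)H_0v_0,\qquad u=\frac{\dot{\bar\phi}}{H},\qquad f=\frac12\int_{-\infty}^{\infty}dt\,a\,u^2 .
\end{equation}
The integrand behaves as $a^{1+2b}$ at early times and as $a^{2\Delta-5}$ at late times, so $0<f<\infty$.

\section{Fluctuations}\label{sec:fluct}

Tree-level correlators are determined by the perturbative solution of the classical field equations \cite{Musso,Seery}. Superpose $m$ linear Bunch-Davies waves, which we call legs. Each is scalar or tensor, has positive or negative frequency, and has momentum $\vec q_j=s\vec p_j$. Solve the nonlinear equations with the interactions switched off adiabatically in the past. The \emph{kernel} of a quantity is the coefficient of the product of the $m$ amplitudes.

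We take $s\to0$ at fixed \emph{generic} $\vec p_j$. This means that for every subset of two or more legs, and every choice of signs,
\begin{equation}\label{generic}
\Big|\sum\pm p_j\Big|\neq\Big|\sum\vec p_j\Big|,\qquad \sum\vec p_j\neq0 .
\end{equation}
For a bispectrum only collinear triangles are excluded. A statement such as $X=O(s^r)$ refers to each kernel of $X$. The constant may depend on $m$ and $V$, and is uniform on compact sets of generic momenta.

The kernel of a product is a finite sum of products of kernels, and a spatial derivative gives a factor of $s$. The field equations therefore become linear ordinary differential equations for the $m$-leg kernels, with sources made of kernels with fewer legs. All our estimates are inductions on $m$.

We normalize the legs so that, as $s\to0$, the linear $\zeta$ or $\gamma_{ij}$ freezes at unit amplitude after horizon exit. A Wick contraction of two scalar or two tensor legs then gives, respectively,
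\begin{equation}\label{P}
P(k)=\frac{\Gamma(\nu)^2H_I^{2\nu-1}}{4\pi b^2c^2}\left(\frac2k\right)^{2\nu},\qquad P_\gamma(k)=\frac{2H_I^2}{k^3},\qquad \nu=\frac32+b .
\end{equation}
At lowest order, a connected $n$-point function has $n-1$ contractions, which join the $n$ operators into a tree. Suppose that the kernels of $X$ are bounded, and that those with only scalar legs tend to functions $X_m$ independent of the frequency signs. Since $P_\gamma/P=O(s^{2b})$, trees with a tensor line are subleading, and
\begin{equation}\label{trees}
\langle X_{\vec k_1}\cdots X_{\vec k_n}\rangle'=\sum_{\cT}\prod_{i=1}^nX_{d_i}\prod_{e\in\cT}P(q_e)+o(P^{n-1}).
\end{equation}
The prime denotes the connected part without $(2\pi)^3\delta(\sum\vec k_i)$. The sum runs over trees with labelled vertices $1,\dots,n$. The edge $e$ carries the total momentum $\vec q_e$ of the vertices on one side of it, and $X_{d_i}$ is evaluated on the $d_i$ edges that meet at vertex $i$. If the kernels converge at the rate $s^b$, the error is $O(s^bP^{n-1})$.

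We divide the history at two times. The first, $t_1$, is defined by $a(t_1)=s$ and lies near horizon exit. The second, $t_*$, is independent of $s$ and early enough that $\dot{\bar\phi}\neq0$ for $t\le t_*$.

\subsection{Quasi-de Sitter region}\label{sec:qds}

For $t\le t_1$ write
\begin{equation}\label{hat}
\phi=\phi_I+s^b\hat\phi,\qquad V=3H_I^2+s^{2b}\hat V,\qquad \hat V=-\tfrac12b(3+b)H_I^2\hat\phi^2+O(s^b).
\end{equation}
The self-interactions of $\hat\phi$ are $O(s^b)$, and its stress tensor enters the Einstein equations multiplied by $s^{2b}$. We call a free test field of mass squared $-b(3+b)H_I^2$ in exact de Sitter space the \emph{free model}. Appendix \ref{app} establishes two facts in the spatially flat gauge.
\begin{itemize}
\item[(i)] At $t_1$ the kernels of $\hat\phi$ and of the metric, and of their derivatives with respect to $t$ and $s\vec x$, are $O(1)$.
\item[(ii)] If all legs are scalar, these kernels differ from those of the free model by $O(s^b)$.
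\end{itemize}
We now pass to the slice $\phi=\bar\phi(t_1)$. Solving for its position order by order only requires division by the background value of $\partial_t\hat\phi$, which tends to $bcH_I\neq0$. Hence (i) and (ii) hold for the data on that slice too.

\subsection{Low momentum solution}\label{sec:low}

For $t_1\le t\le t_*$ we use the gauge
\begin{equation}
\phi=\bar\phi(t),\qquad ds^2=-\alpha^2dt^2+a^2h_{ij}dx^idx^j .
\end{equation}
Write the extrinsic curvature as $H\delta^i_j+\theta^i_j$, and let $\theta=\theta^i_i$ and $\beta=\ddot{\bar\phi}/\dot{\bar\phi}$. The spatial Einstein equations and the scalar equation are exactly
\begin{align}
\dot h_{ij}&=2h_{il}\left[\alpha\theta^l_j+(\alpha-1)H\delta^l_j\right],\nonumber\\
\dot\theta^i_j&=-\alpha\left[(3H+\theta)\theta^i_j+H\theta\,\delta^i_j\right]+(\alpha-1)\dot H\delta^i_j+a^{-2}\left(\nabla^i\nabla_j\alpha-\alpha R^i_j\right),\label{sys1}\\
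\dot\alpha&=\alpha^2\theta-\alpha(\alpha-1)\left[3H\alpha+\beta(\alpha+1)\right],\nonumber
\end{align}
where $\nabla$ and $R^i_j$ belong to $h$. The constraints hold at $t_1$ and are preserved. For $w=(\theta^i_j,\alpha-1)$ the last two equations have the form
\begin{equation}\label{form}
\dot w=L(t)\,w+\mathcal N(t,w)+a^{-2}G[h,w],
\end{equation}
where $\mathcal N$ is at least quadratic in $w$ and $G$ contains exactly two spatial derivatives.

By \eqref{early}, $L$ equals a constant matrix up to $O(a^b)$, which is integrable in $t$. The eigenvalues of that matrix are $-3H_I$ on the traceless part of $\theta^i_j$, and $-6H_I$ and $-(3+2b)H_I$ on $(\theta,\alpha-1)$. With $\rho=s/a\le1$, the propagator $U$ of $L$ therefore obeys
\begin{equation}\label{Ubound}
\|U(t,t')\|\le C\,\frac{\rho(t)^3}{\rho(t')^3},\qquad
\int_{t_1}^tdt'\,\|U(t,t')\|\,\rho(t')^r\le C\rho(t)^{\min(r,3)}\quad(r\neq3).
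\end{equation}

We claim that
\begin{equation}\label{first}
w=O(\rho^2),\qquad h=h_*+O(\rho^2),\qquad h_*\equiv h(t_*)=O(1).
\end{equation}
Assume this for fewer than $m$ legs. Let $M(t)$ be one plus the supremum of the $m$-leg kernels of $h$ and $w$ up to time $t$. In \eqref{form} the term $\mathcal N$ is $O(\rho^4)$ and $|a^{-2}G|\le C\rho^2M$. By \eqref{Ubound} and (i), the $m$-leg kernels satisfy
\begin{equation}
|w|\le C\rho^2M,\qquad |\dot h|\le C\rho^2M .
\end{equation}
It takes an $s$-independent number of e-folds to reach $C\rho^2=\frac12$. During this time $M$ stays bounded, because the equations are linear with bounded coefficients. Afterwards $M\le C'+\frac12M+C\int\rho^2M\,dt$. Since $\int\rho^2dt$ is bounded, Gronwall's inequality bounds $M$, and \eqref{first} follows.

\subsection{The matching}

Inserting \eqref{first} back into \eqref{form} gives
\begin{equation}
\dot w=Lw-a^{-2}\left(R^i_j[h_*],\,0\right)+O(\rho^4).
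\end{equation}
By \eqref{Ubound}, the remainder and the initial value $w(t_1)$ each contribute $O(s^3)$ at $t_*$. Extending the time integral from $t_1$ to $-\infty$ costs at most $Cs^2\int_{-\infty}^{t_1}a\,dt=O(s^3)$. Hence
\begin{equation}\label{matched}
w(t_*)=-\int_{-\infty}^{t_*}\frac{dt}{a^2}\,U(t_*,t)\left(R^i_j[h_*],\,0\right)+O(s^3).
\end{equation}
The integral acts on $R^i_j[h_*]$ as a fixed rotation-invariant matrix. So, up to $O(s^3)$, the nonlinear dynamics at horizon exit affects the later evolution only through $h_*$.

Choose spatial coordinates in which
\begin{equation}\label{TT}
h_{*ij}=e^{2\zeta}(e^\gamma)_{ij},\qquad \gamma_{ii}=\partial_i\gamma_{ij}=0 .
\end{equation}
At each order the required displacement is found by inverting $k^2\delta_{ij}+\frac13k_ik_j$. It is unique, it is of order $1/s$ times the metric perturbation, and it always appears with a derivative. The change of coordinates therefore preserves our estimates. The fields $\zeta$ and $\gamma$ are those of \cite{Maldacena}, evaluated at $t_*$. From now on $R$ means $R[h_*]$.

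We can determine $\zeta$ when all legs are scalar. The free model obeys \eqref{sys1} with $H=H_I$ and $\beta=bH_I$. Compare the two systems using $\ln a$ as time. Their initial data differ by $O(s^b)$. Their coefficients differ by $O(a^b)$, which gives a source of order $a^b\rho^2=s^b\rho^{2-b}$ for the difference of the solutions. The induction of section \ref{sec:low} then shows that the two $w$ differ by $O(s^b\rho^{2-b})$ and the two $h$ by $O(s^b)$.

In the free model $h(t_*)=h(\infty)+O(s^2)$. On flat slices its field behaves at late times as $a^b(1-b\xi)$, where $\xi$ is the linear curvature perturbation. A slice of uniform field thus has a local scale factor proportional to $(1-b\xi)^{-1/b}$. For scalar legs we conclude that
\begin{equation}\label{prim}
\zeta=-\frac1b\ln(1-b\xi)+O(s^b),\qquad \gamma=O(s^b).
\end{equation}
This is the logarithm familiar from $\delta N$ calculations \cite{Atal,PiSasaki}. The $m$-leg kernel of $e^{\mu\zeta}$ accordingly tends to
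\begin{equation}\label{poch}
[\mu]_m\equiv\mu(\mu+b)\cdots(\mu+(m-1)b),\qquad[\mu]_0=1 .
\end{equation}

\section{The dual flow}\label{sec:dual}

\subsection{Asymptotically late times}\label{sec:late}

Slices of uniform inflaton become singular at turning points, and at late times in the spontaneous phase. For $t\ge t_*$ we therefore use Gaussian normal coordinates based on the slice $t_*$. With $\alpha=1$ and $\phi=\bar\phi+\varphi$,
\begin{align}
\dot h_{ij}&=2h_{il}\theta^l_j,\nonumber\\
\dot\theta^i_j&=-(3H+\theta)\theta^i_j-H\theta\,\delta^i_j+\left[V(\phi)-V(\bar\phi)\right]\delta^i_j+a^{-2}\left(\nabla^i\varphi\nabla_j\varphi-R^i_j\right),\label{sys2}\\
\ddot\varphi&=-3H\dot\varphi-\theta\dot\phi-\left[V'(\phi)-V'(\bar\phi)\right]+a^{-2}\nabla^2\varphi .\nonumber
\end{align}
This is again of the form \eqref{form}, now with $w=(\theta^i_j,\varphi,\dot\varphi)$. Initially $\varphi=0$ and $\dot\varphi=\dot{\bar\phi}\,(1/\alpha-1)$, where $\alpha$ and $\theta^i_j$ are given by \eqref{matched}.

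The matrix $L$ converges exponentially as $t\to\infty$. The limit has eigenvalues $-3H_0$, $-6H_0$, $-(3-\Delta)H_0$ and $-\Delta H_0$, and the last is simple and the largest. Consequently
\begin{equation}\label{Ubound2}
\|U(t,t')\|\le C\left[a(t')/a(t)\right]^{\Delta},
\end{equation}
and $a(t)^\Delta U(t,t')$ has a limit as $t\to\infty$.

Suppose that $w=O(s^2a^{-\Delta})$ and $h=h_*+O(s^2)$ for fewer than $m$ legs. The $m$-leg kernels then obey
\begin{align}
a^\Delta|w|&\le Cs^2+C\int_{t_*}^tdt'\left[s^2a^{\Delta-2}\left(1+|h|+|w|\right)+s^4a^{-\Delta}\right],\nonumber\\
|h-h_*|&\le C\int_{t_*}^tdt'\left(|w|+s^2a^{-\Delta}\right).\label{lateest}
\end{align}
Both $a^{\Delta-2}$ and $a^{-\Delta}$ are integrable. For small $s$ the same bounds therefore hold with $m$ legs, for all $t\ge t_*$.

Let $w_{\rm lin}$ solve $\dot w=Lw$ with the single forcing term $-a^{-2}R^i_j[h_*]$ added, and with the leading part of the initial data. The omitted data are $O(s^3)$ and the omitted sources are $O(s^4a^{-2}+s^4a^{-2\Delta})$, so
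\begin{equation}
w=w_{\rm lin}+O(s^3a^{-\Delta}).
\end{equation}
The traceless part of $\theta^i_j$ decouples in $L$. Thus $\varphi_{\rm lin}$ is $R$ times a function of $t$ that depends only on the background. This defines a constant $\kappa$, the same for all $m$, with
\begin{equation}
\lim_{t\to\infty}a^\Delta\phi=J_0+\kappa R+O(s^3),\qquad \lim_{t\to\infty}h=h_*+O(s^2).
\end{equation}
Finally we put the limiting metric in the form \eqref{TT} and remove its conformal factor by a Weyl transformation. This multiplies the source by $e^{\Delta\zeta}[1+O(s^2)]$. The result is the gauge-invariant field $J$, equal to $\lim a^\Delta\phi$ on flat slices. This proves \eqref{master}.

Since $\kappa$ does not depend on $m$, we may compute it with one scalar leg. Let $J_0=0$. The Mukhanov variable $Q=\varphi-uR[h]/4k^2$ obeys the usual linear equation, and $u$ solves the same equation at $k=0$. Their Wronskian satisfies
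\begin{equation}
W=a^3(u\dot Q-\dot uQ),\qquad \dot W=-k^2a\,uQ,\qquad W(t_1)=O(s^3).
\end{equation}
Our estimates give $Q+u\zeta=O(u\rho^2)$ before $t_*$ and $Q+u\zeta=O(s^2a^{-\Delta})$ after it. Integrating, $W(\infty)=2fk^2\zeta+O(s^3)$. On the other hand $Q\simeq Ja^{-\Delta}$ at late times, and with \eqref{fast} this gives $W(\infty)=(3-\Delta)\Pi_0J$. As $R=4k^2\zeta$ at linear order,
\begin{equation}\label{kappa}
\kappa=\frac{f}{2(3-\Delta)\Pi_0}\neq0 .
\end{equation}
No further tuning of the potential can remove the mixing.

\subsection{Explicit breaking}

For $J_0\neq0$ the curvature perturbation on a late slice of uniform inflaton is
\begin{equation}\label{zf}
\zeta_f=\frac1\Delta\ln\frac{J}{J_0}=\zeta+O(s^2).
\end{equation}
Every tree-level $n$-point function of $\zeta_f$ therefore equals its value at $t_*$ up to $O(s^2P^{n-1})$, as expected from \cite{SalopekBond}. By \eqref{prim} the leading bispectrum is local, with $f_{NL}=\frac56b$.

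\subsection{Spontaneous breaking}

For $J_0=0$ the late-time curvature perturbation diverges, and the finite observable is $J=\kappa e^{\Delta\zeta}R+O(s^3)$.

\paragraph{Bulk correlators.}
For $\gamma=0$ we have $R=-e^{-2\zeta}[4\partial^2\zeta+2(\partial\zeta)^2]$. Substituting \eqref{prim},
\begin{equation}
J=-4\kappa\left[e^{(\Delta-2+b)\zeta}\,\partial^2\xi+\left(\tfrac12+b\right)e^{(\Delta-2+2b)\zeta}(\partial\xi)^2\right]+O(s^{2+b}).
\end{equation}
By \eqref{poch} the leading $m$-leg kernel is $4\kappa F_m$, where
\begin{equation}
F_m=[\Delta-2+b]_{m-1}\sum_jq_j^2+(1+2b)\,[\Delta-2+2b]_{m-2}\sum_{i<j}\vec q_i\cdot\vec q_j .
\end{equation}
In terms of the total momentum $\vec k=\sum\vec q_j$ this is
\begin{equation}\label{Fm}
F_1=k^2,\qquad F_m=[\Delta-2+2b]_{m-2}\Big[\left(\tfrac12+b\right)k^2-\left(\tfrac52-\Delta\right)\sum_jq_j^2\Big]\quad(m\ge2).
\end{equation}
Applying \eqref{trees} to $J/s^2$, we obtain for every $n\ge2$
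\begin{equation}\label{Jn}
\langle J_{\vec k_1}\cdots J_{\vec k_n}\rangle'=(4\kappa)^n\sum_{\cT}\prod_{i=1}^nF_{d_i}\prod_{e\in\cT}P(q_e)+O(s^{2n+b}P^{n-1}).
\end{equation}
The potential between the fixed points enters only through $\kappa$. The first two cases are
\begin{align}
P_J&\simeq16\kappa^2k^4P(k)\;\propto\;k^{1-2b},\label{PJ}\\
B_J&\simeq(4\kappa)^3\left[\left(\tfrac12+b\right)k_1^2-\left(\tfrac52-\Delta\right)(k_2^2+k_3^2)\right]k_2^2k_3^2P(k_2)P(k_3)+\text{cyclic}.\label{BJ}
\end{align}
On any triangle $k_1^2\le2(k_2^2+k_3^2)$. Each bracket in \eqref{BJ} is therefore negative if $2b<\frac32-\Delta$, and then the bispectrum vanishes for no shape. For $b\to0$ the shape is
\begin{equation}
B_J\propto\frac{\sum_ik_i^3-(5-2\Delta)\sum_{i\neq j}k_i^2k_j}{k_1k_2k_3}.
\end{equation}
A local redefinition $J\to J+\text{const}\cdot J^2$ cannot remove it, since that adds terms smaller by $s^2$.

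The squeezed limit of \eqref{BJ}, with $k_3=q\ll k$, is
\begin{equation}\label{squeezed}
B_J\to2(\Delta-2+b)\,\frac{P_J(q)P_J(k)}{4\kappa q^2}.
\end{equation}
It exceeds the local shape by a dilaton propagator. This limit provides a check. A long mode $\zeta=J/4\kappa q^2$ acts as the dilatation $J(x)\to e^{\Delta\zeta}J(e^\zeta x)$, which changes $P_J$ by $\zeta(2\Delta-3-k\partial_k)P_J=2\zeta(\Delta-2+b)P_J$, in agreement with \eqref{squeezed}.

For $n=4$ and $q=|\vec k_1+\vec k_2|\to0$, the sum in \eqref{Jn} is dominated by the four trees with an edge of momentum $q$. They give
\begin{equation}
\langle JJJJ\rangle'\to4(\Delta-2+b)^2\,P_J(k_1)P_J(k_3)\,P(q).
\end{equation}
The coefficient is nonzero for $b\le\frac12$. So even in the tuned phase slow roll leaves a nearly scale invariant spectrum, as a modulation of the small-scale power.

\paragraph{Dual correlators.}
Here we use the standard result of holographic renormalization \cite{Skenderis}. The late-time solution has an asymptotic expansion in powers of $1/a$ and logarithms, and
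\begin{equation}
\frac{\delta\ln\Psi}{\delta J}=i\Pi,\qquad \Pi=\lim_{t\to\infty}a^{3-\Delta}\left(\dot\phi+\Delta H_0\phi+\dots\right),
\end{equation}
where the dots are local counterterms that vanish with $\phi$. The background value is $\Pi_0$.

The coefficients of this expansion, for each kernel of \eqref{sys2}, depend analytically on the initial data and on the parameter $s^2$ in the equations. When both $s^2$ and $w(t_*)$ vanish, the solution is $w=0$ for any $h_*$. Hence $\Pi=\Pi_0+O(s^2)$ in Gaussian coordinates. After the Weyl transformation,
\begin{equation}\label{Pi}
\Pi=\Pi_0e^{(3-\Delta)\zeta}+O(s^2).
\end{equation}

The saddle that computes $\Psi$ is the solution whose legs all behave as $e^{ik\tau}$ in the past, with $\tau$ the conformal time \cite{Maldacena}. The map from the legs to the boundary metric has bounded kernels and an invertible linear part, so we may impose $\gamma=0$ there without changing the estimates. The map $\zeta\mapsto J/s^2$ is also invertible, because $\kappa\neq0$. With $\chi=e^{\zeta/2}$ we have $R=-8\chi^{-5}\partial^2\chi$, and \eqref{master}, \eqref{kappa} and \eqref{Pi} are equivalent at leading order to
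\begin{equation}
\ln\Psi=i\,\mathop{\rm ext}_\chi\int d^3x\left[-4f(\partial\chi)^2+\Pi_0\,J\,\chi^{6-2\Delta}\right].
\end{equation}
This is a dilaton action of the expected form \cite{Hoyos,KLN}. Expanding about $\chi=1$ gives
\begin{equation}\label{On}
\langle\cO_{\vec k_1}\cdots\cO_{\vec k_n}\rangle'=i\,\Pi_0^n\sum_{\cT}\prod_{i=1}^n\frac{\Gamma(7-2\Delta)}{\Gamma(7-2\Delta-d_i)}\prod_{e\in\cT}\frac1{8fq_e^2}+O(s^{3-2n}).
\end{equation}

For $n=2$ this is the pole of \cite{Kol}, with residue $i(3-\Delta)^2\Pi_0^2/2f$, the counterpart with gravity of the residue in \cite{BajcLugo}. It is purely imaginary and cancels from $|\Psi|^2$. The power spectrum is $P_J=-1/(2\,{\rm Re}\langle\cO\cO\rangle')$, and by \eqref{PJ} the real part begins at order $k^{2b-1}$. This is why inverting the pole does not give the spectrum.

\subsection{The crossover}\label{sec:cross}

Take a flow that obeys \eqref{fast}, with $\Delta\neq0$ of either sign. Deform the potential to $V+s^2\delta V$, where $\delta V$ vanishes near both critical points, and choose $t_*$ before the inflaton reaches its support. We keep the undeformed background as the reference. The deformation then adds to \eqref{sys2} a forcing of order $s^2$ that acts for a bounded time, and
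\begin{equation}
\lim_{t\to\infty}a^\Delta\varphi_{\rm lin}=J_0+\kappa R,\qquad J_0=js^2 .
\end{equation}
We assume that the constant $j$ is not zero. The linear calculation that gave \eqref{kappa} holds for every $\Delta<\frac32$.

The field $w$ now has a homogeneous part, with no legs. It obeys the same bounds as the other kernels for as long as it is small, by the usual continuity argument, and it changes $L$ by an integrable term.

\paragraph{A minimum.}
For $\Delta>0$ section \ref{sec:late} applies unchanged. Inserting \eqref{master} in the first equality of \eqref{zf} gives \eqref{cross} with an error $O(s)$.

\paragraph{A barrier.}
For $\Delta<0$ the inflaton lingers near the top and then rolls off. We define $\zeta_f$ on a slice of fixed $\phi\neq0$, crossed during this last stage with $\dot\phi\neq0$.

Put $y=s^2a^{|\Delta|}$, so that \eqref{Ubound2} reads $\|U(t,t')\|\le Cy(t)/y(t')$. A source of order $y^2$ produces a response of order $y^2$. Repeating the induction \eqref{lateest} gives, for $y$ below a small fixed constant,
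\begin{equation}\label{barrier}
w=O(y),\qquad h=h_*+O(y),\qquad w=w_{\rm lin}+O(sy+y^2).
\end{equation}
Moreover $w_{\rm lin}/y\to(j+\kappa R/s^2)\,w_+$ as $a\to\infty$, where $w_+$ is the growing eigenvector, normalized to $\varphi=1$.

Move the origin of time to $y=1$ and let $s\to0$. At fixed $t$ the scale factor diverges, the reference background tends to the critical point, and the gradient terms in \eqref{sys2} vanish. For scalar legs $R/s^2$ converges, by \eqref{prim}. The kernels and their time derivatives are bounded, so they converge along subsequences. By \eqref{barrier}, any limit solves \eqref{sys2} without gradients and satisfies
\begin{equation}\label{past}
w=y\,(j+\kappa R/s^2)\,w_++O(y^2),\qquad y=e^{|\Delta|H_0t}\to0 .
\end{equation}

There is only one such solution. The difference $d$ of two of them obeys a linear equation whose matrix is the limit of $L$ up to $O(y)$. Hence $|d(t)|\le Cy(t)\,|d(t')|/y(t')$, and the right side tends to zero as $t'\to-\infty$.

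That solution is the homogeneous trajectory leaving the top with $\phi\simeq jy$, evaluated at the time $t+T(\vec x)$, where
\begin{equation}
e^{|\Delta|H_0T}=1+\kappa R/J_0 .
\end{equation}
Continuous dependence on initial data extends the convergence over the remaining bounded time interval. On the final slice $t+T$ is constant. There $h$ is a constant multiple of $h_*$, while $a^2\propto e^{-2H_0T}$. Thus $\zeta_f\to\zeta-H_0T$, which is again \eqref{cross}. Kernels with tensor legs stay bounded, which is all that \eqref{trees} needs.

\paragraph{A plateau.}
The case $\Delta=0$, with $V$ constant near $\phi=0$, describes ultra-slow roll. Here we leave $V$ undeformed and define $\zeta_f$ on the slice $\phi=\phi_e$, where $\phi_e\propto s^2$ has the sign of $v_0$. This slice is reached after a time $O(|\ln s|)$. Since $U$ is bounded, \eqref{lateest} gives $w=w_{\rm lin}+O(s^3)$ and $h=h_*+O(s^2|\ln s|)$. Near the slice we therefore have $\phi=v_0a^{-3}+\kappa R+o(s^2)$, and likewise for its time derivatives. Solving for $a$ gives $\zeta_f\to\zeta-\frac13\ln(1-\kappa R/\phi_e)$. This is \eqref{cross} with $\Delta$ replaced by $-3$ and $k_d^2=27H_0v_0\phi_e/2f$.

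\paragraph{Correlators.}
By \eqref{cross}, \eqref{poch} and \eqref{Fm}, the kernels of $e^{\Delta\zeta_f}$ tend to $[\Delta]_m-\Delta F_m/k_d^2$. Taking the logarithm, those of $\zeta_f$ tend to
\begin{equation}\label{Zm}
Z_m=\frac1\Delta\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\left([\Delta]_{|B|}-\frac{\Delta}{k_d^2}F_{|B|}(\vec q_B)\right),
\end{equation}
where $\pi$ runs over the partitions of the $m$ legs into blocks $B$. Equation \eqref{trees} with $X_m=Z_m$ gives all tree-level correlators of $\zeta_f$.

With $r_i=k_i^2/k_d^2$, the power spectrum is $P_f=(1-r)^2P$. For $k_d^2>0$ it has the known dip at $k_d$. In the dual theory $k_d^2\propto J_0v_0/f$ plays the role of the mass squared of a light dilaton, compare \cite{Megias}. The bispectrum is
\begin{equation}\label{Bf}
B_f\simeq\left[b(1-r_1)+\frac{5(r_2+r_3)-r_1}{2}-\Delta\,r_2r_3\right](1-r_2)(1-r_3)P(k_2)P(k_3)+\text{cyclic}.
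\end{equation}
For equilateral triangles with $r\neq1$,
\begin{equation}\label{fNL}
f_{NL}=\frac{5B_f}{18P_f^2}=\frac56\;\frac{b(1-r)+\frac92r-\Delta r^2}{(1-r)^2}.
\end{equation}

Three known results appear as special cases.
\begin{itemize}
\item The middle term in the bracket of \eqref{Bf} is the kernel of \cite{Takamizu}, as given in eq.~(3.12) of \cite{OT}.
\item For $r\gg1$ we find $f_{NL}\to-\frac56\Delta$. This is the value for a barrier \cite{Atal}, and it becomes $5/2$ for a plateau \cite{APT}.
\item For $k_3\to0$ we find $B_f\to\left[2b+4r/(1-r)\right]P_f(k)P(k_3)$. The bracket equals $-d\ln(k^3P_f)/d\ln k$, as the consistency relation \cite{Maldacena} requires.
\end{itemize}
The term $-\Delta r_2r_3$ is absent from the formula of \cite{Takamizu,OT}. It is formally of fourth order in gradients, but its coefficient is $1/k_d^4$. It vanishes in the squeezed limit, so the consistency relation cannot detect it. In the same way the trispectrum needs $Z_3$, which does not appear in eq.~(3.16) of \cite{OT}. The truncation at two gradients remains accurate near the dip when it is made on $J$, but not when it is made on $\zeta_f$.

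\section{Gravitational waves}\label{sec:gw}

The relation \eqref{master} holds for any number of tensor legs. The final $\gamma_{ij}$ differs from its value at $t_*$ by $O(s^2)$ in both phases. So the observation of \cite{Kol} that the tensor two-point function does not distinguish the phases at low momentum extends to all tree-level bulk correlators of gravitons.

Mixed correlators do distinguish them. In the spontaneous phase $J$ contains the term $4\kappa\gamma_{ij}\partial_i\partial_j\zeta$. Let $\Lambda_{ij,lm}$ be the transverse traceless projector for $\vec k_3$. Then, at leading order,
\begin{align}
\langle J_{\vec k_1}J_{\vec k_2}\gamma_{ij}(\vec k_3)\rangle'\simeq16\kappa^2\Big\{&k_1^2k_2^2\,\langle\zeta_{\vec k_1}\zeta_{\vec k_2}\gamma_{ij}(\vec k_3)\rangle'\nonumber\\
&-\Lambda_{ij,lm}k_1^lk_1^m\,P_\gamma(k_3)\left[k_1^2P(k_1)+k_2^2P(k_2)\right]\Big\}.
\end{align}
The first line contains the usual inflationary correlator \cite{Maldacena}. The second is due to the nonlinear mixing and is of the same size. For a soft graviton $\langle\zeta\zeta\gamma_{ij}\rangle'\to-\Lambda_{ij,lm}k^lk^mP_\gamma\,\partial P/\partial k^2$. The two lines then add up to $-\Lambda_{ij,lm}k^lk^mP_\gamma\,\partial P_J/\partial k^2$, as invariance under spatial diffeomorphisms demands.

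\section{Concluding remarks and future directions}\label{sec:end}

The mixing between the two bulk modes is the linear part of the relation \eqref{master} between the late-time inflaton and the primordial curvature. Together with \eqref{prim}, this relation fixes all low momentum tree-level scalar correlators in the spontaneous phase and near it. Apart from the scale $k_d$ and overall amplitudes, they depend only on $b$ and $\Delta$.

The results have several limitations.
\begin{itemize}
\item They hold order by order in the amplitude. We have not summed the series or included loops, so \eqref{cross} does not by itself establish the tail of the probability distribution.
\item The errors of order $s^b$ decay slowly when $b$ is small. In that case one can use \eqref{master} with the actual slow-roll correlators of $\zeta$. In the spontaneous phase its relative error is $O(s)$.
\item The estimates are not uniform near the momenta excluded by \eqref{generic}. The squeezed and collapsed limits above are taken after $s\to0$.
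\item The crossover formulas describe modes that exit the horizon well before slow roll ends. They do not cover the peak of the spectrum, or the small residual power at the bottom of the dip.
\end{itemize}

It would be useful to include loops near the dip, where the leading tree-level spectrum vanishes, and to extend the analysis to several scalar fields.

\appendix
\section{The solution before horizon exit}\label{app}

We prove statements (i) and (ii) of section \ref{sec:qds}. Choose the origin of conformal time so that $\tau<0$ for $t\le t_*$, and use the coordinates $z=-s\tau$ and $s\vec x$. By \eqref{early}, $-\tau aH_I=1+O(a^b)$. The region $t\le t_1$ is therefore $z\ge z_1$, with $z_1=1/H_I+O(s^b)$.

Call $\sigma(z;s)$ a \emph{symbol} if, for some $N$ and all $l\ge0$,
\begin{equation}
|\partial_z^l\sigma|\le C_l\,z^{N-l}\qquad(z\ge z_1)
\end{equation}
with constants independent of $s$. Sums, products and derivatives of symbols are symbols. So are $(a/s)^{\pm1}$, $H^{\pm1}$, the background $\hat\phi$, and the derivatives of $\hat V$ evaluated on it. This follows from $z\partial_z=\tau a\,\partial_t$, because $\tau a$, $H$ and the background $\hat\phi$ have bounded $t$-derivatives of every order.

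In the flat gauge the spatial metric is $(a/s)^2(e^\gamma)_{ij}$. The constraints give the lapse and shift order by order \cite{Maldacena}. The only divisions this requires are by powers of $H$, of $a/s$, and of the total momentum $p$. After eliminating them, the $m$-leg kernel $\psi$ of $(a/s)\hat\phi$ or of $(a/s)\gamma_{ij}$ obeys
\begin{equation}\label{MS}
\partial_z^2\psi+(p^2-\mathcal U)\psi=S,\qquad \mathcal U=z^{-2}\left[\nu^2-\tfrac14+O(s^bz^{-b})\right],
\end{equation}
with $\nu$ replaced by $\frac32$ for tensors. Here $|\partial_z^l\,\mathcal U|\le C_lz^{-2-l}$. The source $S$ is a polynomial in kernels with fewer legs and their derivatives, and its coefficients are symbols.

For one leg $S=0$ and $\psi=e^{\pm ipz}\sigma_\pm$, where
\begin{equation}
\sigma_\pm(z)=1+\int_0^\infty dz'\,\frac{e^{\pm2ipz'}-1}{\pm2ip}\,(\mathcal U\sigma_\pm)(z+z').
\end{equation}
The iteration of this Volterra equation converges because $\mathcal U$ is integrable. Differentiating under the integral shows that $\sigma_\pm$ are symbols. Dropping the $O(s^b)$ part of $\mathcal U$ changes them by $O(s^b)$ and turns $\psi$ into a multiple of $\sqrt z\,H^{(1,2)}_\nu(pz)$, the modes of the free model. With canonical normalization, their small-$z$ limit gives \eqref{P}. A scalar leg with unit $\zeta$ has $\delta\phi=O(s^b)$ at $t_1$, so its amplitude in $\hat\phi$ is $O(1)$.

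Now suppose that every kernel with fewer than $m$ legs is a symbol times the product of the phases $e^{\pm ip_jz}$ of its legs. Then $S$ is a symbol times $e^{i\omega z}$, with $\omega=\sum\pm p_j$. Variation of constants in \eqref{MS} requires the integrals
\begin{equation}
\int_z^\infty dz'\,e^{i(\omega\mp p)z'}\sigma(z'),
\end{equation}
and $\omega\mp p\neq0$ by \eqref{generic}. Adiabatic switching instructs us to integrate by parts and drop the terms at infinity. Each step lowers $N$ by one, so after finitely many steps the integral converges absolutely. The result is $e^{i(\omega\mp p)z}$ times a symbol, whose bounds are controlled linearly by those of $\sigma$. Thus $\psi$ is $e^{i\omega z}$ times a symbol. This completes the induction, and evaluation at $z_1$ gives (i).

If all legs are scalar, every source in the Einstein equations contains either the factor $s^{2b}$ from \eqref{hat} or a metric kernel with fewer legs. By induction all metric kernels are $O(s^{2b})$. For $m\ge2$, every source of $\hat\phi$ contains a metric kernel or a self-interaction, and so is $O(s^b)$. Together with the estimate for one leg, this gives (ii).

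\end{document}
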